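\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amssymb,amsmath,amsthm,bm,fullpage,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\hbe}{\widehat{\bm{\beta}}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bt}{\bm{\vartheta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\mid}{\,|\,}

\begin{document}
\title{A Short Proof of Quadratic Convergence for Distributed Estimation
in Semi-parametric Binary Response Models}
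\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Jing, Liu and Zhang showed that Newton steps on the smoothed maximum
score objective, taken with shrinking bandwidths, converge quadratically to
the statistical rate $(p/n)^{\alpha/(2\alpha+1)}$, for any number of machines
and in growing dimension $p$. We give a short, self-contained proof under the
same assumptions. The gradient is examined only at the true parameter, where
a variance computation suffices. The Hessian is the only object that needs a
uniform bound, and a volume comparison supplies this bound without covering
nets. The argument controls all rounds on a single event, so the number of
rounds may grow with the sample size. As a supplement, we derive the
asymptotic normality of the final estimator under a weaker condition on $p$.
\end{abstract}

\section{Introduction}\label{sec:intro}

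A binary outcome is often modeled as the sign of a noisy linear index. When
the law of the noise is left unspecified, this gives the semiparametric model
\begin{equation}\label{eq:model}
Y=\mathrm{sign}(X+\bZ^{\top}\be^*+\epsilon),\qquad
\mathrm{median}(\epsilon\mid X,\bZ)=0,\qquad \be^*\in\R^p .
\end{equation}
The maximum score estimator of \citet{manski} estimates $\be^*$ from $n$
independent copies $(y_i,x_i,\bz_i)$ of $(Y,X,\bZ)$ by maximizing the number
of correctly predicted signs. For fixed $p$ its rate is $n^{-1/3}$
\citep{kim}. \citet{horowitz} smoothed the objective with a kernel of order
$\alpha$ and obtained the rate $n^{-\alpha/(2\alpha+1)}$.

Now suppose that the sample is spread over machines holding $m$ observations
each. The known guarantees for averages of local estimators require that there
be few machines \citep{shi}. \citet{cjlz} removed this requirement with the
\emph{multiround smoothed maximum score estimator} \texttt{(mSMSE)}, which in
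each round takes one Newton step and then shrinks the bandwidth. Their main
result (Theorem~3.3 there) says that each round essentially squares the error,
until the error reaches $(p/n)^{\alpha/(2\alpha+1)}$. Every iterate depends on
the whole sample, and $p$ may be almost as large as $m$, so the proof needs
uniform estimates with the right dependence on both the dimension and the
bandwidth.

The original proof, which is the only one we know, writes the new error as an
inverse Hessian times a random vector indexed by the old iterate. It splits
this vector into an increment process, a value at $\be^*$ and a mean, and then
treats the Hessian separately. In all it uses three covering arguments and two
term-by-term expansions of degree $2\alpha+1$. Our proof differs in three
respects.
\begin{itemize}
\item The vector process is never analyzed. By the integral form of Newton's
method, it equals the score at $\be^*$ plus a difference of Hessians applied
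to the old error. The score at one point needs only a second moment.
\item The one remaining supremum is bounded without discretization. We compare
its exponential with an integral over the parameter set and apply Jensen's
inequality. This handles the iterate and the direction in the operator norm at
the same time.
\item One integration by parts shows that the mean Hessian is a kernel average
of a Lipschitz function. This replaces both expansions.
\end{itemize}
No concentration inequality or empirical process theorem is quoted. Moreover,
our bounds hold in expectation and are summable over the bandwidths, which
makes the conclusion simultaneous over all rounds.

Section~\ref{sec:method} recalls the algorithm, Section~\ref{sec:theory} states
the results, and Section~\ref{sec:conclusion} concludes. The entire proof of
the main theorem is Appendix~\ref{app:main}. Appendices~\ref{app:sharp}
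and~\ref{app:normal} contain supplements on which it does not depend.

\subsection{Related works}

The algorithm, the assumptions, the rates and the limit law below are due to
\citet{cjlz}. We keep two elementary devices from their proof. One is the
pointwise bound on an exponential moment, which they relate to \citet{cai}.
The other is to carry a weaker error bound through the induction. Moment
calculations for the smoothed score go back to \citet{horowitz}. Multiround
procedures for other losses were studied by \citet{jordan} and \citet{clz}.

The integral form of the Newton step is textbook material
\citep[Chapter~3]{nocedal}. \citet{huang} use it for a distributed one-step
estimator, and \citet{kuchibhotla} bounds the error of smooth M-estimators
deterministically by the gradient at the target. \citet{mei} prove uniform
convergence of empirical Hessians by nets. Their bound is expressed through a
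sub-exponential norm. It therefore misses the factor $\sqrt h$ that comes from
a kernel of bandwidth $h$ seeing only a fraction $O(h)$ of the data, and we
need that factor when $\alpha=2$.

Our volume comparison shrinks a convex set toward a maximizer. We take this
idea from the analysis of universal portfolios by \citet{blum}. It is also a
simple relative of the variational (PAC-Bayesian) method, which
\citet{zhivotovskiy} uses to avoid nets for sums of random matrices. Our
contribution is to show that these tools alone give the theorem.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm and for the operator norm.
Limits are taken as $m\to\infty$. The total sample size $n\ge m$, the
dimension $p$ and the law of the data may all vary with $m$. The letters $C$
and $c$ denote positive constants that may change from line to line and depend
only on the kernel and on the constants in Assumptions~\ref{A1}--\ref{A5}. We
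put $\zeta=X+\bZ^\top\be^*$ and $\zeta_i=x_i+\bz_i^\top\be^*$.

\section{Methodology}\label{sec:method}

\subsection{Preliminaries}

Let $H$ be a smooth substitute for the unit step function, and let $K=H'$.
The smoothed objective with bandwidth $h$ is
\[
Q_h(\be)=-\frac1n\sum_{i=1}^n y_iH\Big(\frac{x_i+\bz_i^\top\be}{h}\Big).
\]
We use its negative gradient at $\be^*$, called the score, and its Hessian at
$\be^*+\Delta$:
\[
S_h=\frac1{nh}\sum_{i=1}^n y_iK\Big(\frac{\zeta_i}{h}\Big)\bz_i,\qquad
A_h(\Delta)=-\frac1{nh^2}\sum_{i=1}^n
y_iK'\Big(\frac{\zeta_i+\bz_i^\top\Delta}{h}\Big)\bz_i\bz_i^\top .
\]
Their fluctuations are measured by
\[
N_h=\norm{S_h-\E S_h},\qquad
D_h=\max_{\norm{\Delta}\le1}\norm{A_h(\Delta)-\E A_h(\Delta)} .
\]

\subsection{Multiround SMSE}

From an initial estimator $\hbe^{(0)}$ and bandwidths $h_1,h_2,\dots$, the
algorithm \texttt{(mSMSE)} computes
\begin{equation}\label{eq:alg}
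\hbe^{(t)}=\hbe^{(t-1)}-\big[\nabla^2Q_{h_t}(\hbe^{(t-1)})\big]^{-1}
\nabla Q_{h_t}(\hbe^{(t-1)}),\qquad t\ge1 .
\end{equation}
Both derivatives are exact averages of quantities computed on the machines, so
the partition of the data plays no further role. We allow $\hbe^{(0)}$ to
depend on the sample in any way, and we write
$\Delta_t=\hbe^{(t)}-\be^*$ and $e_t=\norm{\Delta_t}$.

\section{Theoretical results}\label{sec:theory}

We work under Assumptions 1--5 of \citet{cjlz}, restated here. As in their
proofs, all bounds are uniform in $m$ and in almost every value of $\bZ$.

\begin{assumption}\label{A1}
The function $H$ equals $0$ on $(-\infty,-1)$ and $1$ on $(1,\infty)$, and
$H''=K'$ is bounded and Lipschitz. For an integer $\alpha\ge2$, we have
$\int u^kK(u)\diff u=0$ for $1\le k<\alpha$ and
$\pi_U:=\int u^\alpha K(u)\diff u\ne0$. Put $\pi_V=\int K(u)^2\diff u$.
\end{assumption}

\begin{assumption}\label{A2}
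Given $\bZ$, the index $\zeta$ has a positive bounded density
$\rho(\cdot\mid\bZ)$ with bounded derivatives of orders $1,\dots,\alpha$.
\end{assumption}

\begin{assumption}\label{A3}
Given $\bZ$, the noise $\epsilon$ is independent of $X$, and its distribution
function $F(\cdot\mid\bZ)$ has bounded derivatives of orders
$1,\dots,\alpha+1$.
\end{assumption}

\begin{assumption}\label{A4}
The eigenvalues of $V=2\E[\rho(0\mid\bZ)F'(0\mid\bZ)\bZ\bZ^\top]$ and of
$V_s=\pi_V\E[\rho(0\mid\bZ)\bZ\bZ^\top]$ lie in $(c_1^{-1},c_1)$ for some
$c_1>1$.
\end{assumption}

\begin{assumption}\label{A5}
For some $\eta>0$, the quantity
$\sup_{\norm{\bv}=1}\E\exp\{\eta(\bv^\top\bZ)^2\}$ is bounded.
\end{assumption}

\subsection{Convergence rate of \texttt{(mSMSE)}}

We begin with a single round. The first part of the following proposition
bounds the two fluctuations, and the second part is deterministic.

\begin{prop}\label{prop:one}
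Let Assumptions~\ref{A1}--\ref{A5} hold, and let $0<h\le1$.
\begin{enumerate}
\item[(a)] If $n\ge3$ and $p\log n\le nh^3$, then
\[
\E N_h\le C\sqrt{\frac{p}{nh}},\qquad \E D_h\le C\sqrt{\frac{p\log n}{nh^3}} .
\]
\item[(b)] There is a constant $c_0\in(0,1)$ with the following property. If
$h_t=h$ and $e_{t-1}+h+D_h\le c_0$, then the step \eqref{eq:alg} is well
defined and
\[
e_t\le C\,(e_{t-1}^2+h^\alpha+N_h+D_h\,e_{t-1}).
\]
\end{enumerate}
\end{prop}

With Markov's inequality, this gives the one-step rate in Proposition~3.2 of
\citet{cjlz}. To state the result for many rounds, put
\[
\delta=\Big(\frac pm\Big)^{\frac13},\qquad
r=\Big(\frac pn\Big)^{\frac{\alpha}{2\alpha+1}},\qquad
\nu=\Big(\frac pn\Big)^{\frac{\alpha-1}{2\alpha+1}}\sqrt{\log n}.
\]

\begin{thm}\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A5} hold. Suppose that $p=O(m^{c_2})$ for some
$c_2\in(0,1)$ and that $e_0=O_\Prob(\delta)$. Take
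$h_t=\max\{(p/n)^{\frac1{2\alpha+1}},(p/m)^{\frac{2^t}{3\alpha}}\}$.
For every $\gamma\in(0,1)$ there is a constant $B$ such that, for all large
$m$, with probability at least $1-\gamma$, all iterates are well defined and
\begin{equation}\label{eq:all}
e_t\le Br+(B\delta)^{2^t}+\nu\,(B\delta)^{2^{t-1}}\qquad\text{for all }t\ge1 .
\end{equation}
In particular, for each $t$,
\begin{equation}\label{eq:fixed}
\norm{\hbe^{(t)}-\be^*}=O_\Prob\Big((p/n)^{\frac{\alpha}{2\alpha+1}}
+(p/m)^{\frac{2^t}{3}}
+(p/m)^{\frac{2^{t-1}}{3}}(p/n)^{\frac{\alpha-1}{2\alpha+1}}\sqrt{\log n}\Big).
\end{equation}
\end{thm}

The bound \eqref{eq:fixed} is Theorem~3.3 of \citet{cjlz}. The stronger form
\eqref{eq:all} also applies when the required number of rounds diverges. Let
\[
T_0=\log_2\Big(\frac{3\alpha}{2\alpha+1}\cdot\frac{\log(n/p)}{\log(m/p)}\Big),
\qquad\text{so that}\quad \delta^{2^{T_0}}=r .
\]
For large $m$ we have $B\delta\le\delta^{3/4}$ and $\nu\le r^{1/4}$. Hence
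$(B\delta)^{2^{t-1}}\le r^{3/4}$ for $t\ge T_0+1$, and
$\sup_{t\ge T_0+1}e_t=O_\Prob(r)$. The statistical rate is thus reached in
$O(\log\log n)$ rounds and is kept from then on, however large $n/m$ is.

\begin{remark}\label{rem:sharp}
The constant in \eqref{eq:fixed} depends on $t$, as it does in the original
induction. This is unavoidable: Appendix~\ref{app:sharp} gives an example in
which \eqref{eq:fixed} fails along a sequence $t\to\infty$.
\end{remark}

\subsection{Asymptotic normality}

The same tools give the limit law after one more round. Its bias is governed by
\[
U=\pi_U\,\E\Big[\bZ\sum_{k=1}^{\alpha}\frac{2(-1)^{k+1}}{k!\,(\alpha-k)!}
F^{(k)}(0\mid\bZ)\,\rho^{(\alpha-k)}(0\mid\bZ)\Big].
\]

\begin{thm}\label{thm:normal}
In the setting of Theorem~\ref{thm:main}, suppose that $m>n^{c_3}$ for some
$c_3\in(0,1)$ and that $p\log n=o(n^{\kappa})$, where
$\kappa=\min\{\alpha,\frac43(\alpha-1)\}/(2\alpha+1)$. After $T\ge T_0$ rounds,
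take one more step with bandwidth $h=(\lambda_h/n)^{\frac1{2\alpha+1}}$, where
$\lambda_h>0$ is a constant. Then, for any nonzero $\bt\in\R^p$,
\[
\frac{\sqrt{nh}\;\bt^\top\big(\hbe^{(T+1)}-\be^*-h^\alpha V^{-1}U\big)}
{\sqrt{\bt^\top V^{-1}V_sV^{-1}\bt}}\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
\end{thm}

This contains Theorem~3.4 of \citet{cjlz}, whose condition on $p$ has the
exponent $2(\alpha-1)/(4\alpha+1)<\kappa$. We do not claim a shorter proof of
this supplement. The original argument replaces the inverse Hessian by $V^{-1}$
using consistency in operator norm. When $p$ diverges this needs further
justification, because $\norm{S_h}$ is of order $\sqrt p$ times the scale of
the limit law. Appendix~\ref{app:normal} provides it.

\section{Conclusion and future works}\label{sec:conclusion}

The convergence of \texttt{(mSMSE)} follows from the classical analysis of
Newton's method once the score at $\be^*$ and the Hessian near $\be^*$ are
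controlled, and both can be controlled by elementary means. We have not treated
the averaging estimator or the heterogeneous and sparse extensions in
\citet{cjlz}. For the sparse case the volume comparison would have to be
modified, since its cost is proportional to the ambient dimension.

\appendix
\section{Technical Proofs}

\subsection{Proof of the convergence rate}\label{app:main}

The functions $K$ and $K'$ are bounded and vanish outside $[-1,1]$. By
Assumptions~\ref{A2} and~\ref{A5} and Minkowski's inequality, for all $\Delta$,
all $\norm{\bv}\le1$ and each fixed $k\ge1$,
\begin{equation}\label{eq:basic}
\Prob\big(|\zeta+\bZ^\top\Delta|\le h\mid\bZ\big)\le Ch,\qquad
\E|\bv^\top\bZ|^k\le C_k,\qquad \E\norm{\bZ}^k\le C_kp^{k/2}.
\end{equation}
We need one lemma about means and one about fluctuations.

\begin{lemma}\label{lem:mean}
For $0<h\le1$ and $\Delta\in\R^p$,
\[
\norm{\E S_h}\le Ch^\alpha,\qquad
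\norm{\E A_h(0)-V}\le Ch^{\alpha-1},\qquad
\norm{\E A_h(\Delta)-\E A_h(0)}\le C\norm{\Delta}.
\]
\end{lemma}

\begin{proof}
We have $\E(Y\mid\zeta,\bZ)=1-2F(-\zeta\mid\bZ)$. Put
$g(s)=\{1-2F(-s\mid\bZ)\}\rho(s\mid\bZ)$, suppressing the dependence on $\bZ$.
A change of variables, followed for the Hessian by an integration by parts,
gives
\begin{equation}\label{eq:means}
\E S_h=\E\Big[\bZ\int K(u)\,g(hu)\diff u\Big],\qquad
\E A_h(\Delta)=\E\Big[\bZ\bZ^\top\int K(u)\,g'(hu-\bZ^\top\Delta)\diff u\Big].
\end{equation}
The first $\alpha$ derivatives of $g$ are bounded. Since $F(0\mid\bZ)=1/2$, we
have $g(0)=0$ and $\E[g'(0)\bZ\bZ^\top]=V$. Integration against $K$ sends each
polynomial of degree less than $\alpha$ to its value at $0$. By Taylor's
theorem, therefore,
\[
\int K(u)\,g(hu)\diff u=O(h^\alpha),\qquad
\int K(u)\,g'(hu)\diff u=g'(0)+O(h^{\alpha-1}).
\]
Also $|g'(hu-\bZ^\top\Delta)-g'(hu)|\le C|\bZ^\top\Delta|$, because
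$\alpha\ge2$. The three claims follow by testing \eqref{eq:means} against unit
vectors and using \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:max}
Let $n\ge\max(p,3)$, and let $\Theta\subset\R^{2p}$ be the product of two
closed unit balls of $\R^p$. Let $(f_\theta)_{\theta\in\Theta}$ be a real
random function with independent copies $f_{\theta,1},\dots,f_{\theta,n}$.
Suppose that $\theta\mapsto f_\theta$ is $\Lambda$-Lipschitz with
$\E\Lambda\le Cn^3$, and that $\E[f_\theta^2e^{c|f_\theta|}]\le\sigma^2$ for
all $\theta$. Then $G(\theta)=\sum_{i=1}^n(f_{\theta,i}-\E f_\theta)$ satisfies
\[
\E\max_\Theta|G|\le C\big(\sigma\sqrt{np\log n}+p\log n\big).
\]
\end{lemma}

\begin{proof}
Let $0<\lambda\le c$. From $e^x\le1+x+x^2e^{|x|}$ we get
$\E e^{\pm\lambda f_\theta}\le\exp(\pm\lambda\E f_\theta+\lambda^2\sigma^2)$.
Hence $\E e^{\lambda|G(\theta)|}\le2e^{n\lambda^2\sigma^2}$ for each $\theta$.

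The function $G$ is Lipschitz with constant
$\Lambda_G=\sum_i(\Lambda_i+\E\Lambda)$, and $\E\Lambda_G\le Cn^4$. Let
$\widehat\theta$ maximize $|G|$, and put $\tau=n^{-4}$. By convexity, the set
$(1-\tau)\widehat\theta+\tau\Theta$ lies in $\Theta$. It has a fraction
$\tau^{2p}$ of the volume, and its points are within $3\tau$ of
$\widehat\theta$. If $\mu$ is the uniform distribution on $\Theta$, it follows
that
\[
\tau^{2p}\exp\Big\{\lambda\Big(\max_\Theta|G|-3\tau\Lambda_G\Big)\Big\}
\le\int_\Theta e^{\lambda|G|}\diff\mu .
\]
Take logarithms and then expectations. By Jensen's inequality and Fubini's
theorem,
\[
\E\max_\Theta|G|\le C+\frac{8p\log n+\log2}{\lambda}+n\lambda\sigma^2 .
\]
Now choose $\lambda=\min\{c,\sqrt{p\log n/(n\sigma^2)}\}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:one}]
(a) By independence and \eqref{eq:basic},
\[
\E N_h^2\le\frac1{nh^2}\E\big[K(\zeta/h)^2\norm{\bZ}^2\big]\le\frac{Cp}{nh}.
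\]
For $D_h$, apply Lemma~\ref{lem:max} to
\[
f_\theta=YK'\Big(\frac{\zeta+\bZ^\top\Delta}{h}\Big)(\bv^\top\bZ)^2,
\qquad\theta=(\Delta,\bv),
\]
for which $\max_\Theta|G|=nh^2D_h$. We may take
$\Lambda=C(\norm{\bZ}^3/h+\norm{\bZ}^2)$. Its mean is at most $Cn^3$, since
$p\le n$ and $1/h\le n$. Conditioning on $\bZ$ and using \eqref{eq:basic} and
Assumption~\ref{A5}, we get for small $c$
\[
\E[f_\theta^2e^{c|f_\theta|}]\le
Ch\,\E\big[(\bv^\top\bZ)^4e^{\eta(\bv^\top\bZ)^2/2}\big]\le Ch .
\]
Thus $nh^2\,\E D_h\le C(\sqrt{nhp\log n}+p\log n)$. The first term dominates,
because $p\log n\le nh$.

(b) Write $\Delta=\Delta_{t-1}$. Substituting
$\nabla Q_h(\be^*+\Delta)=-S_h+\int_0^1A_h(s\Delta)\Delta\diff s$ into
\eqref{eq:alg} shows that the Newton step solves
\begin{equation}\label{eq:newton}
A_h(\Delta)\,\Delta_t=S_h+\int_0^1\{A_h(\Delta)-A_h(s\Delta)\}\Delta\diff s .
\end{equation}
By Lemma~\ref{lem:mean}, each $A_h(s\Delta)$ with $0\le s\le1$ is within
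$\xi=C(e_{t-1}+h^{\alpha-1})+D_h$ of $V$. If $c_0$ is small, then
$\xi\le1/(2c_1)$, so $A_h(\Delta)$ has an inverse of norm at most $2c_1$.
Therefore $e_t\le2c_1(Ch^\alpha+N_h+2\xi e_{t-1})$. Finally,
$h^{\alpha-1}e_{t-1}\le h^{2\alpha-2}+e_{t-1}^2\le h^\alpha+e_{t-1}^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Throughout, $m$ is large. Since $p=O(m^{c_2})$, we have $\delta\to0$, and $r$
is at most a fixed negative power of $n$. Since $\alpha\ge2$, we have
$\nu^2\le r\log n$.

\emph{Step 1: one event for all rounds.}
Let $h_*=(p/n)^{\frac1{2\alpha+1}}$, so that $r=\sqrt{p/(nh_*)}$ and
$\nu=\sqrt{p\log n/(nh_*^3)}\le1$. Let $\mathcal H$ be the set of distinct
values of $h_1,h_2,\dots$. The values above $h_*$ arise from $h_1\le1/2$ by
repeated squaring, so each is at most half of the one before.
Proposition~\ref{prop:one}(a) therefore gives
\[
\E W\le C\sum_{h\in\mathcal H}\sqrt{h_*/h}\le C,\qquad\text{where}\quad
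W=\sum_{h\in\mathcal H}\Big(\frac{N_h}{r}+\frac{D_h}{\nu}\Big).
\]
Choose a constant $M\ge1$ such that the event $\{W\le M,\ e_0\le M\delta\}$ has
probability at least $1-\gamma$, and work on this event. We have
$h_t+D_{h_t}\le h_1+M\nu\le c_0/2$ and $h_t^\alpha\le r+\delta^{2^t}$. By
Proposition~\ref{prop:one}(b), whenever $e_{t-1}\le c_0/2$, the next iterate
exists and
\begin{equation}\label{eq:rec}
e_t\le M_1\big(e_{t-1}^2+\nu e_{t-1}+\delta^{2^t}+r\big),\qquad M_1=C(M+1).
\end{equation}

\emph{Step 2: the recursion.}
Fix $b\ge\max(M,4M_1)$, and put $d_t=(b^2\delta)^{2^t}/b$ and $w=r^{3/4}$. Then
$d_t=bd_{t-1}^2$ and $d_{t-1}^2\ge\delta^{2^t}$. For $m$ beyond a threshold
that does not depend on $t$,
\[
d_t+w\le d_0+w\le c_0/2,\qquad 2w^2+\nu w\le r,\qquad M_1(\nu^2+2r)\le w .
\]
We show by induction that $e_t\le d_t+w$. This holds for $t=0$. If it holds
for $t-1$, then \eqref{eq:rec} gives
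\[
e_t\le M_1\big(3d_{t-1}^2+\nu d_{t-1}+2r\big)
\le4M_1d_{t-1}^2+M_1(\nu^2+2r)\le d_t+w .
\]
The first inequality in this display thus holds for all $t\ge1$, and it implies
\eqref{eq:all} with $B=b^2$.
\end{proof}

\subsection{The example for Remark~\ref{rem:sharp}}\label{app:sharp}

Take $\alpha=2$, $p=1$, $\bZ\equiv1$ and $\be^*=0$, with independent
$X\sim\mathcal N(1,1)$ and $\epsilon\sim\mathcal N(0,1)$. Then $g'(0)=V$ and
$g''(0)=2V$, so \eqref{eq:means} gives
$\E A_h(\Delta)=V(1-2\Delta)+O(\Delta^2+h^2)$. Fix any sequence
$t_m\to\infty$, and take $n$ so large that $r+\nu\le\delta^{2^{t_m}}$. Choose
$M$ with $\Prob(W\le M)\ge1/2$, and start from $\hbe^{(0)}=u_0\delta$ for a
constant $u_0>0$.

On $\{W\le M\}$, Step~2 above, with $b\ge u_0$, shows that $\sup_te_t\to0$.
Hence, for large $m$, \eqref{eq:newton} yields
\[
e_t\ge\tfrac12e_{t-1}^2-C(h_t^2+N_{h_t}+D_{h_t})
\ge\tfrac12e_{t-1}^2-M_2\delta^{2^t},\qquad 1\le t\le t_m,
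\]
where $M_2$ does not depend on $u_0$. If $u_0\ge\max(6,M_2)$, the ratio
$e_t/\delta^{2^t}$ at least doubles in every round. So with probability at
least $1/2$ we have $e_{t_m}\ge2^{t_m}\delta^{2^{t_m}}$, whereas the rate in
\eqref{eq:fixed} is at most $2\delta^{2^{t_m}}$ at $t=t_m$.

\subsection{Proof of the asymptotic normality}\label{app:normal}

\begin{proof}[\bf Proof of Theorem~\ref{thm:normal}]
Assume $\norm{\bt}=1$, and put $q=\sqrt{p\log n/(nh^3)}$. Since
$(nh)^{-1/2}=\lambda_h^{-1/2}h^\alpha$, the condition on $p$ says that
\begin{equation}\label{eq:q}
q^2h^2+q^3h=o(h^\alpha).
\end{equation}
In particular $q\to0$. The number $T_0$ is positive, and it is bounded because
$m>n^{c_3}$. For large $m$ the right side of \eqref{eq:all} decreases in $t$.
Evaluating it at $\lceil T_0\rceil$ gives $e_T=O_\Prob(r+\nu\sqrt r)$. This is
$O_\Prob(qh)$, since $\nu^2\le r\log n$ and $r=O(\sqrt p\,h^\alpha)$. By
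Proposition~\ref{prop:one} and Lemma~\ref{lem:mean}, both $e_{T+1}$ and
$\norm{S_h}$ are $O_\Prob(qh)$ as well, and $D_h=O_\Prob(q)$.

\emph{Step 1: moving the Hessian to $\be^*$.}
Fix $M$, let $m$ be so large that $Mq\le1$, and apply Lemma~\ref{lem:max} to
\[
f_\theta=Y\{K'(\zeta/h+Mq\,\bu^\top\bZ)-K'(\zeta/h)\}(\bv^\top\bZ)^2,
\qquad\theta=(\bu,\bv).
\]
We may take $\Lambda=C(\norm{\bZ}^3+\norm{\bZ}^2)$. The factor in braces is at
most $C\min(1,Mq|\bu^\top\bZ|)$ in absolute value, and given $\bZ$ it is
nonzero with probability at most $Ch$. We may therefore take
$\sigma^2=CM^2q^2h$. Dividing by $nh^2$ and adding the mean from
Lemma~\ref{lem:mean}, we obtain
\[
\max_{\norm{\Delta}\le Mqh}\norm{A_h(\Delta)-A_h(0)}=O_\Prob(q^2+qh).
\]
Since $M$ is arbitrary, \eqref{eq:newton} and \eqref{eq:q} give
$\norm{A_h(0)\Delta_{T+1}-S_h}=o_\Prob(h^\alpha)$.

Put $V_h=\E A_h(0)$, $R=A_h(0)-V_h$ and $\bw=V_h^{-1}\bt$. We have
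$\norm{V_h-V}\to0$ and $\norm{R}=O_\Prob(q)$, so
$A_h(0)^{-1}=V_h^{-1}-V_h^{-1}RV_h^{-1}+O_\Prob(q^2)$ in operator norm. Also
$q^2\norm{S_h}$ and $\norm{R}\,\norm{\E S_h}$ are $o_\Prob(h^\alpha)$. Hence
\begin{equation}\label{eq:expand}
\bt^\top\Delta_{T+1}=\bw^\top S_h-\bw^\top RV_h^{-1}(S_h-\E S_h)
+o_\Prob(h^\alpha).
\end{equation}

\emph{Step 2: the cross term.}
The subtracted term in \eqref{eq:expand} equals
$n^{-2}\sum_{i,j}\bar\ba_i^\top\bar\bb_j$, where bars denote centering and
\[
\ba_i=-h^{-2}y_iK'(\zeta_i/h)(\bw^\top\bz_i)\bz_i,\qquad
\bb_i=h^{-1}y_iK(\zeta_i/h)V_h^{-1}\bz_i .
\]
By \eqref{eq:basic},
\[
\norm{\mathrm{Cov}(\ba_1)}\le\frac C{h^3},\quad
\norm{\mathrm{Cov}(\bb_1)}\le\frac Ch,\quad
\E\norm{\ba_1}^4\le\frac{Cp^2}{h^7},\quad
\E\norm{\bb_1}^4\le\frac{Cp^2}{h^3}.
\]
Two terms with $i\ne j$ are uncorrelated unless they involve the same pair of
indices. The off-diagonal part thus has second moment at most
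$2n^{-2}\,\mathrm{tr}\{\mathrm{Cov}(\ba_1)\mathrm{Cov}(\bb_1)\}
\le Cp/(n^2h^4)$, so it is $O_\Prob(qh^\alpha)$.

For the diagonal part, $\int KK'=0$ gives
\[
\E[\ba_1^\top\bb_1]=-\frac1{h^2}\E\Big[(\bw^\top\bZ)(\bZ^\top V_h^{-1}\bZ)
\int K(u)K'(u)\{\rho(hu\mid\bZ)-\rho(0\mid\bZ)\}\diff u\Big]=O\Big(\frac ph\Big).
\]
Since $\E\ba_1=\bt$ and $\norm{\E\bb_1}\le Ch^\alpha$, the diagonal part has
mean $O(p/(nh))$. By the Cauchy--Schwarz inequality, its variance is at most
$Cp^2/(n^3h^5)\le Cp^2/(nh)^2$. As $p/(nh)\le q^2h^2$, \eqref{eq:q} shows that
the whole cross term is $o_\Prob(h^\alpha)$.

\emph{Step 3: the linear term.}
Expand $1-2F(-s\mid\bZ)$ to order $\alpha$ and $\rho(s\mid\bZ)$ to order
$\alpha-1$. The first factor vanishes at $0$, so on $[-1,1]$ their product
$g(s)$ is a polynomial of degree at most $\alpha$ without constant term, plus
$O(|s|^{\alpha+1})$. The coefficient of $s^\alpha$ is the sum in the definition
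of $U$. Thus \eqref{eq:means} gives
$\norm{\E S_h-h^\alpha U}\le Ch^{\alpha+1}$, and $\norm{U}\le C$.

The variable $\sqrt{nh}\,\bw^\top S_h$ is the sum of the independent terms
$(nh)^{-1/2}y_iK(\zeta_i/h)\bw^\top\bz_i$. Its variance is
$\bw^\top V_s\bw+O(h)$, which is bounded away from zero. The fourth moments of
the terms sum to $O(1/(nh))\to0$. Lyapunov's central limit theorem now gives
\[
\sqrt{nh}\;\bw^\top(S_h-h^\alpha U)\big/\sqrt{\bw^\top V_s\bw}
\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
Since $\norm{\bw-V^{-1}\bt}\to0$, the theorem follows from \eqref{eq:expand}.
\end{proof}

\end{document}
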